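\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{The flat ternary cyclotomic polynomials with $q$ or $r\equiv\pm1\pmod p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beiter determined the flat cyclotomic polynomials $\Phi_{3qr}$ in 1978. For all odd primes $p<q<r$ with $q\equiv\pm1$ or $r\equiv\pm1\pmod p$ we prove that $\Phi_{pqr}$ is flat exactly when the triple lies in one of four explicit families. This proves Broadhurst's conjecture for these triples, which according to the conjecture include every flat example. It also settles the problem, left open by Elder, of when nontrivial flat examples with $q\equiv-1\pmod p$ exist. Triples satisfying neither congruence are not treated.
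\end{abstract}

\section{Introduction}

\subsection{Known conditions for flatness}
A polynomial is {\it flat} if its coefficients lie in $\{-1,0,1\}$. For pairwise coprime integers $p,q,r\ge3$ put
$$Q_{p,q,r}(t)=\frac{(1-t^{pqr})(1-t^p)(1-t^q)(1-t^r)}{(1-t^{pq})(1-t^{qr})(1-t^{rp})(1-t)}.$$
This is Bachman's inclusion-exclusion polynomial \cite{Ba1}. It is symmetric in $p,q,r$, and for primes it is the cyclotomic polynomial $\Phi_{pqr}$. Deciding which $\Phi_{pqr}$ are flat is an open problem \cite[\S3.2]{Sa}. Beiter \cite{Be} solved it when the smallest prime is $3$. For general $p$ two families are known.

\begin{thm}[Kaplan \cite{Ka1}; see \cite{BM} for composite parameters]\label{kap}
If $r\equiv\pm1\pmod{pq}$, then $Q_{p,q,r}$ is flat.
\end{thm}

\begin{thm}[Elder \cite{El}]\label{eld}
Let $p<q<r$ be odd primes. If $r\equiv\pm w\pmod{pq}$, $p\equiv1\pmod w$ and $q\equiv1\pmod{pw}$, then $\Phi_{pqr}$ is flat.
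\end{thm}

Necessary and sufficient conditions have been found when $zr\equiv\pm1\pmod{pq}$, one small $z$ at a time. Ji \cite{Ji} treated $z=2$. Zhang treated $z=3,4,5$, and then $z=6,7$ under the hypothesis $q\equiv\pm1\pmod p$; see \cite{Zh} and the references in \cite[\S3.2]{Sa}. Recently Bachman \cite{Ba2} computed the largest and smallest coefficients when $z<p$, $q\equiv z\pmod p$ and $q>p^2$.

\subsection{Broadhurst's conjecture}
Computations show further flat examples, such as $(3,11,41)$ and $(5,29,499)$. Both have $q\equiv-1\pmod p$. On the other hand, for $(p,q)=(3,5)$ and $(5,19)$ only the examples of Theorem~\ref{kap} occur. Elder \cite[\S8.5]{El} records these facts and leaves open when such further examples exist.

Let $p<q<r$ be odd primes, and let $r\equiv\pm w\pmod{pq}$ with $0<w<pq/2$. Call the triple a {\it candidate} if
$$w>p,\qquad q>p(p-1),\qquad q\equiv\pm1\pmod p,\qquad w\equiv\pm1\pmod p,$$
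and moreover $q\not\equiv\pm1\pmod{pw}$ in case $w\equiv1\pmod p$. These are the triples of Broadhurst's ``Type 3''.

\begin{conj}[Broadhurst; see \cite{Ka2}, \cite{El}]\label{br}\
\begin{enumerate}
\item[(a)] A flat triple not covered by Theorems~\ref{kap} and \ref{eld} is a candidate.
\item[(b)] A candidate is flat if and only if $\Phi_{pq}(t^s)/\Phi_{pq}(t)$ is flat, where $s$ is the least positive integer with $s\equiv1\pmod p$ and $s\equiv\pm r\pmod{pq}$.
\end{enumerate}
\end{conj}

The conjecture does not say explicitly which candidates are flat. We show that they are the ones of types III and IV in Table~\ref{list}.

\begin{table}[htbp]
$$\begin{array}{|c|l|l|}\hline
\text{type}&\text{congruence modulo }pq&\text{further conditions}\\\hline
\text{I}&r\equiv\pm1&\\\hline
\text{II}&r\equiv\pm w&w\ge2,\ \ p\equiv1\ (w),\ \ q\equiv1\ (pw)\\\hline
\text{III}&yr\equiv\pm1&q\equiv\pm1\ (p),\ \ 0<y<q/(p-1),\ \ y\equiv-q\ (p)\\\hline
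\text{IV}&(q+y)r\equiv\pm1&q\equiv\pm1\ (p),\ \ 0<y<q/(p-1),\ \ y\equiv0\ (p)\\\hline
\end{array}$$
\caption{The list of flat triples $(p,q,r)$. The signs are independent.}
\label{list}
\end{table}

For example, $(3,11,41)$ has type III with $y=4$, and $(5,29,499)$ has type IV with $y=5$.

We prove (b) in full, and (a) whenever $q\equiv\pm1$ or $r\equiv\pm1\pmod p$. We do not prove all of (a). What remains is the assertion that $\Phi_{pqr}$ is never flat when neither congruence holds.

\subsection{The method}
The method is adapted from Tange's work on lens space surgery \cite{Ta}. He arranges the coefficients of an Alexander polynomial in a plane, the {\it global view}, so that their differences in one direction are indicator functions of intervals. He then locates short {\it forbidden subsequences} that contradict the alternation of signs.

The polynomial $\Phi_{pq}$ is the Alexander polynomial of a torus knot, and $\Phi_{pqr}(t)=\Phi_{pq}(t^r)/\Phi_{pq}(t)$. We build a similar view for this quotient, with flatness in place of alternation. Three forbidden patterns suffice. Theorem~\ref{kap} is the only result on flatness that we quote; Theorem~\ref{eld} is reproved along the way.

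\section{Preliminaries}

\subsection{The main theorem and the parameters}
\begin{thm}[Main theorem]\label{main}
Let $3\le p<q<r$ be pairwise coprime, and suppose that $q\equiv\pm1$ or $r\equiv\pm1\pmod p$. Then $Q_{p,q,r}$ is flat if and only if $(p,q,r)$ is of type I, II, III or IV.
\end{thm}

It will follow from a version in which $q$ and $r$ are not ordered.

\begin{thm}\label{sym}
Let $p\ge3$ and $q,r>p$ be pairwise coprime, with $q\equiv\pm1\pmod p$.
\begin{enumerate}
\item[(i)] If $Q_{p,q,r}$ is flat and $q\not\equiv\pm1\pmod{pr}$, then $(p,q,r)$ is of type I, II, III or IV.
\item[(ii)] If $(p,q,r)$ is of one of these types, then $Q_{p,q,r}$ is flat.
\end{enumerate}
\end{thm}

Until Section~\ref{cons} the triple is as in Theorem~\ref{sym}. We write $[k]_m$ for the least nonnegative residue of $k$ modulo $m$, and $\chi(P)\in\{0,1\}$ for the truth value of a statement $P$. Put
$$N=pq,\qquad q=\kappa p+\epsilon\quad(\epsilon=\pm1).$$
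Then $(p-1)\kappa<q$ and $p\kappa\le q+1$. Choose $u$ with $ur\equiv\pm1\pmod N$, and define
$$b=[u]_p,\qquad h=p-b,\qquad d=[b^{-1}]_p,\qquad e=[\kappa u]_q,\qquad z=qb-pe.$$
Thus $e$ is prime to $q$, and
\begin{equation}\label{par}
qb\equiv qu,\qquad pe\equiv\kappa pu,\qquad z\equiv\epsilon u\pmod N.
\end{equation}
In particular $zr\equiv\pm1\pmod N$. Replacing $u$ by $-u$ changes the sign of $z$.

\subsection{The coefficients}
Write
$$\Phi(t)=\frac{(1-t^N)(1-t)}{(1-t^p)(1-t^q)}=\sum_kc_kt^k,\qquad \frac1{\Phi(t)}=\sum_{n\ge0}\psi(n)t^n.$$
The function $\psi$ extends to $\mathbb Z$ with period $N$. On $[0,N)$ it equals $1$ on $[0,p)$, equals $-1$ on $[q,q+p)$, and vanishes elsewhere. For $m\in\mathbb Z/N$ put
$$S_m(K)=\sum_{k\le K}c_k\,\psi(m-kr).$$
Since $Q_{p,q,r}(t)=\Phi(t^r)/\Phi(t)$, the coefficient of $t^n$ in $Q_{p,q,r}$ is
\begin{equation}\label{coef}
a_n=S_n(\lfloor n/r\rfloor).
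\end{equation}
This is Kaplan's lemma \cite{Ka1}. Taking $n$ large shows that $S_m(K)=0$ for $K\ge\deg\Phi$.

\subsection{Forbidden runs}
\begin{defi}
A run of a function on $\mathbb Z$ is a maximal interval on which it is constant. A run of $L$ integers is forbidden if the value on it has absolute value at least $2$ and $L\equiv\pm\lambda u\pmod N$ for some $\lambda\in\{1,\dots,p-1\}\cup\{q,\kappa p\}$.
\end{defi}

The next lemma is a variant of the periodicity arguments in \cite{Ka1,Ba1}.

\begin{lem}\label{run}
Suppose $q\not\equiv\pm1\pmod{pr}$. If some $S_m$ has a forbidden run, then $Q_{p,q,r}$ is not flat.
\end{lem}
\pf Let the run be $[K,K+L)$. Since $S_m$ jumps at $K$ and at $K+L$, both $\nu=[m-Kr]_N$ and $\nu'=[m-(K+L)r]_N$ lie in $[0,p)\cup[q,q+p)$. If $\nu<Lr$, then $a_{Kr+\nu}=S_m(K)$ by (\ref{coef}), and we are done.

Otherwise $p<Lr\le\nu<q+p$. We have $Lr\equiv\pm\lambda\pmod N$ and $N-\lambda\ge2q-1\ge q+p$, so $Lr=\lambda$. Now $\lambda<p$ is too small, and $\lambda=q$ is prime to $r$. Finally, $\lambda=\kappa p$ gives $r\mid\kappa$, that is, $q\equiv\epsilon\pmod{pr}$, which was excluded.\eop

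\section{The global view of the functions $S_m$}
We arrange the functions $S_m$ in a $q\times p$ array. Let $\langle k\rangle$ be the representative of $k$ modulo $N$ in $[-1,N-2]$. For a {\it column} $x\in\mathbb Z/q$ put
$$x_j=[x+je]_q\quad(0\le j<p),\qquad I=\{j:\ x_j\ge q-\kappa\}.$$
For a {\it row} $0\le i<p$ put $k_j=px_j+(i-j)qb$, and define
\begin{equation}\label{view}
R_{x,i}(T)=\chi(px_i\le T)-\chi(px_{i-1}\le T)-\sum_{j\in I}\Bigl(\chi(\langle k_j\rangle\le T)-\chi(\langle k_j-qb\rangle\le T)\Bigr),
\end{equation}
where $x_{-1}$ means $x_{p-1}$. Thus $R_{x,i}$ steps up at the {\it positive marks} $px_i$ and $\langle k_j-qb\rangle$, and steps down at the {\it negative marks} $px_{i-1}$ and $\langle k_j\rangle$, where $j\in I$.

\begin{lem}\label{global}
Up to sign and a translation of the variable, the $N$ functions $R_{x,i}$ are the $N$ functions $S_m$.
\end{lem}
\pf Define the $N$-periodic function
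$$\omega(k)=\chi(p\mid k)-\chi\bigl(k\equiv-\gamma p\ (\mathrm{mod}\ q)\text{ for some }1\le\gamma\le\kappa\bigr).$$
We have
$$1-t=\begin{cases}(1-t^q)-t(1-t^{\kappa p})&(\epsilon=1),\\ (1-t^{\kappa p})-t(1-t^q)&(\epsilon=-1).\end{cases}$$
Divide by $(1-t^p)(1-t^q)$ and compare coefficients for $0\le k<N$. This gives $c_k=\omega(k)$ if $\epsilon=1$, and $c_k=-\omega(k-1)$ if $\epsilon=-1$, a special case of the formula in \cite{LL}. In the first case $\omega(-1)=0$. So in both cases the $S_m$ are, up to sign and translation, the partial sums of $\omega(k)\psi(m'-kr)$ over $-1\le k\le N-2$, with $m'\in\mathbb Z/N$.

Up to an overall sign, the function $k\mapsto\psi(m'-kr)$ on $\mathbb Z/N$ equals $1$ on a progression $k_0-jz$ $(0\le j<p)$, equals $-1$ on the translate of this progression by $-qb$, and vanishes elsewhere. This follows from (\ref{par}). As $m'$ runs over $\mathbb Z/N$, so does $k_0$. Write $k_0\equiv px+iqb$, which determines $x$ and $i$. Then $k_0-jz\equiv k_j$.

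Now $p\mid k_j$ exactly when $j=i$, and then $k_j=px_i$. Similarly $p\mid k_j-qb$ exactly when $j\equiv i-1\pmod p$, and then $k_j-qb\equiv px_{i-1}\pmod N$. Both $k_j$ and $k_j-qb$ are congruent to $px_j$ modulo $q$, so the second term of $\omega$ sees them exactly when $j\in I$. This gives (\ref{view}).\eop

For example, take $(p,q,r)=(3,5,7)$ and $u=13$, so that $\kappa=2$ and $b=e=1$. The column $x=2$ has $I=\{1,2\}$. After cancellation, its row $i=1$ has positive marks $2,4$ and negative marks $6,7$. This forbidden run detects the coefficient $-2$ of $\Phi_{105}$.

\section{An inequality between residues}\label{ineqs}
In this section and in Sections~\ref{caseV} and \ref{caseH} we assume that $Q_{p,q,r}$ is flat and $q\not\equiv\pm1\pmod{pr}$. By Lemmas~\ref{run} and \ref{global}, no $R_{x,i}$ has a forbidden run. We fix the sign of $u$ so that $z>0$.

The first step is to find a column in which (\ref{view}) has only four marks.

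\begin{lem}\label{private}
There is $1\le\gamma\le\kappa$ such that the column $x=q-\gamma$ has $I=\{0\}$ and $x_i=[ie]_q-\gamma$ for $0<i<p$.
\end{lem}
\pf Let $\delta_\pm=\min_{0<i<p}[\pm ie]_q$, attained at $i_\pm$. We argue as in the three-distance theorem. For $0\le i<p$, one of $i+i_+$, $i-i_-$, $i+i_+-i_-$ lies in $[0,p)$. Hence each of the $p$ gaps cut out of $\mathbb Z/q$ by $0,e,\dots,(p-1)e$ has length at most $\delta_++\delta_-$. The two gaps at $0$ have lengths $\delta_+$ and $\delta_-$. Therefore $q\le(p-1)(\delta_++\delta_-)$, and so $\delta_++\delta_->\kappa$.

Take $\gamma=\min(\delta_+,\kappa)$. For $0<i<p$ we get $0\le[ie]_q-\gamma\le q-\delta_--\gamma<q-\kappa$.\eop

\begin{prop}\label{ineq}
We have $p[ie]_q<q[ib]_p$ for all $0<i<p$.
\end{prop}
\pf Use the column of Lemma~\ref{private}, and put
$$A_i=p[ie]_q-p\gamma,\qquad B_i=q[ib]_p-p\gamma\qquad(0<i<p).$$
These lie in $[-1,N-2]$, and $B_i-A_i\equiv iz\not\equiv0\pmod N$. For $i\ge2$, row $i$ has positive marks $A_i,B_{i-1}$ and negative marks $A_{i-1},B_i$.

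We must show $A_i<B_i$. This holds for $i=1$ because $z>0$. Suppose $A_{i-1}<B_{i-1}$ but $A_i>B_i$. Then $A_i-A_{i-1}>B_i-B_{i-1}$. The left side is $pe$ or $pe-N$, the right side is $qb$ or $qb-N$, and $pe<qb$. So $A_i-A_{i-1}=pe>0$ and $B_i-B_{i-1}=qb-N<0$.

Both negative marks therefore precede both positive marks, and $R_{x,i}$ has a run with value $-2$. Its length is the difference of a positive and a negative mark, so it is congruent to $pe$, $-qb$, $-iz$ or $(i-1)z$. By (\ref{par}) the run is forbidden, a contradiction.\eop

\begin{lem}\label{dich}
Either $pde<q$, or $d\ge2$ and $dz<q$.
\end{lem}
\pf Write $db=fp+1$ and $de=f'q+e'$, with $0\le f,f'<d$ and $0<e'<q$. Proposition~\ref{ineq} for $i=d$ gives $pe'<q$. If $f'=0$ we have the first alternative.

Otherwise $d\ge2$, and we choose $0<i<d$ with $if\equiv1\pmod d$. Then
$$\frac{ib}p=\frac{if}d+\frac i{dp},\qquad \frac{ie}q=\frac{if'}d+\frac{ie'}{dq},$$
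and the last term in each equation lies strictly between $0$ and $1/d$. Hence $[ib]_p/p<2/d$ and $[ie]_q/q>[if']_d/d$. Proposition~\ref{ineq} gives $[if']_d\le1$, which forces $f'=f$. Then $dz=q-pe'<q$.\eop

\section{Classification}

\subsection{The $pde<q$ case}\label{caseV}
Here $de\le\kappa$, and equality requires $\epsilon=1$. If $h=1$, then $b=d=p-1$ and $z=N-(q+pe)$, so the triple has type IV with $y=pe$.

Let $h\ge2$ and $g=\lceil p/h\rceil$. Since $h$ is prime to $p$,
$$2\le g\le p-1,\qquad (g-1)h\le p-1,\qquad gh\ge p+1.$$
From $dh\equiv-1\pmod p$ we get $dh\ge p-1$, hence $d\ge g-1$. Thus $(g-1)e\le de\le\kappa$.

Suppose $(g-1)e=\kappa$. Then $d=g-1$, $dh=p-1$ and $q=pde+1$. Moreover $dz=q(db-1)+1\equiv1\pmod N$, so $r\equiv\pm d\pmod N$. The triple has type I if $d=1$, and type II with $w=d$ otherwise.

Suppose $(g-1)e<\kappa$. Take the row $i=p-g\ge1$ and the column $x=q-\kappa-ie$. We have $x\ge q-(p-1)\kappa>0$ and $x+(p-1)e<q$, so $x_j=x+je$ and $I=\{i,\dots,p-1\}$. Put $\rho=pe+qh$. Then $k_{i+l}\equiv l\rho-p\kappa\pmod N$, and
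$$(g-1)\rho\le p(\kappa-1)+q(p-1)<N.$$
The marks $px_i$ and $\langle k_i\rangle$ cancel. Add $p\kappa$ to the remaining marks, so that they lie in $[p\kappa-1,N+p\kappa-2]$. They become
$$\begin{array}{lll}
\text{positive:}& (g-1)\rho+qh-N,& l\rho+qh\quad(0\le l\le g-2),\\[2pt]
\text{negative:}& N-pe,& l\rho\quad(1\le l\le g-1).
\end{array}$$
The first positive mark listed is at least $q+pe>p\kappa$ and is less than $qh$. So exactly two positive marks are at most $qh$, and the other positive marks exceed $\rho$. The least negative mark is $\min(\rho,N-pe)=qh+\min(pe,z)$. We obtain a run with value $2$ and length $pe$ or $z$. It is forbidden, so this case does not occur.

\subsection{The $dz<q$ case}\label{caseH}
Here $d\ge2$. If $z=1$ the triple has type I. If $d=p-1$, then $z\equiv qb\equiv-q\pmod p$, and the triple has type III with $y=z$. It remains to exclude the case
$$z\ge2,\qquad 2\le d\le p-2,\qquad 2\le b\le p-2.$$

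Put $j=p-2-d$ and take the column with $x_j=q-\kappa$. For $-j\le l\le d+1$ we have $j+l\in I$ if and only if $p[le]_q<p\kappa$. We also have $p[le]_q\equiv q[lb]_p-lz\pmod N$. There are four cases with $l\ne0$.
\begin{itemize}
\item For $l=d$ we get $p[le]_q=q-dz<p\kappa$.
\item For $0<l<d$ we have $[lb]_p\ge2$ and $lz<q$, so $p[le]_q>q$.
\item For $l=d+1$ we have $[lb]_p=b+1\ge3$ and $lz<2q$, so $p[le]_q>q$.
\item For $l<0$, Proposition~\ref{ineq} gives $p[le]_q=N-p[-le]_q>N-q(p-1)=q$.
\end{itemize}
Since $p\kappa\le q+1$, it follows that $I=\{j,p-2\}$. Moreover $px_j\equiv\epsilon-q$ and $px_{p-2}\equiv\epsilon-dz\pmod N$.

In the row $i=p-1$ the marks $px_{p-2}$ and $\langle k_{p-2}-qb\rangle$ cancel. The other four marks are, in increasing order,
$$\begin{array}{|c|c|c|c|c|}\hline
\text{mark}&\langle k_j-qb\rangle&px_{p-1}&\langle k_{p-2}\rangle&\langle k_j\rangle\\\hline
\text{position}&\epsilon&\epsilon+qb-(d+1)z&\epsilon+qb-dz&\epsilon+qb\\\hline
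\text{sign}&+&+&-&-\\\hline
\end{array}$$
where we used $(d+1)z<2q\le qb$. This gives a forbidden run with value $2$ and length $z$. Together with Lemma~\ref{dich} and Section~\ref{caseV}, this proves Theorem~\ref{sym}(i).

\subsection{Flatness of the listed types}
We now drop the assumptions made in Section~\ref{ineqs}. Types II and IV are handled together.

\begin{prop}\label{flat}
Suppose that $d\ge2$, $dh=p-1$, $pde<q$, and either $h=1$ or $de=\kappa$. Then $|R_{x,i}|\le1$ for all $x$ and $i$.
\end{prop}
\pf Fix $x$ and $i$, and put $\rho=pe+qh$ and $o=N-2$. Then $k_{j+1}\equiv k_j+\rho\pmod N$. Consider the following arcs of $\mathbb Z/N$:
$$J_j=k_j+[0,qh),\qquad \Gamma=k_i+[-pe,0),\qquad \Omega=k_0+[0,(p-1)pe).$$
Let $M=\sum_{j\in I}1_{J_j}$. For the arc running from $\alpha$ up to $\beta$ and for $-1\le T\le N-2$,
$$\chi(\langle\alpha\rangle\le T)-\chi(\langle\beta\rangle\le T)=1_{[\alpha,\beta)}(T)-1_{[\alpha,\beta)}(o).$$
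Hence
$$R_{x,i}(T)=F(o)-F(T),\qquad F=\begin{cases}M+1_\Gamma&(i\ge1),\\ M-1_\Omega&(i=0).\end{cases}$$
Note that $de\le\kappa$. We first establish three facts.

\medskip\noindent
{\bf (A)} {\it For $0\le l<p$ we have $ple\le q[lb]_p$.}

Indeed $d[lb]_p\equiv l\pmod p$, so $l\le d[lb]_p$, and $pde<q$.

\medskip\noindent
{\bf (B)} {\it The set $I$ consists of consecutive integers. Either $|I|\le d$ and $M\le1$, or $h=1$, $|I|=p$ and $M\le1+1_\Omega$.}

We have $(p-1)e=hde\le h\kappa\le q-\kappa$. So the integers $x+je$ meet at most one of the intervals $[nq-\kappa,nq)$, and $I$ is consecutive. If $de=\kappa$ then $|I|\le d$, and if $h=1$ then $d=p-1$. Since $d\rho=pde+q(p-1)<N$, any $d$ consecutive arcs $J_j$ are disjoint. If $h=1$, the only overlap among all $p$ arcs is $J_0\cap J_{p-1}=\Omega$.

\medskip\noindent
{\bf (C)} {\it For $j\in I$ we have $o\in J_j$ if and only if $[(i-j)h]_p<h$.}

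Indeed $o-k_j\equiv\bigl(p(q-x_j)-2\bigr)+q[(i-j)h]_p\pmod N$, and the first summand lies in $(0,q)$.

\medskip
By (B) and (C) we always have $M(o)\le1$, and $M(o)=1$ when $|I|=p$.

\medskip\noindent
{\it The rows $i\ge1$.} We claim that if $j\in I$ and $J_j$ meets $\Gamma$, then $o\in J_j$. Put $l=i-j$ and suppose $o\notin J_j$, that is, $[lh]_p\ge h$. We have
$$\Gamma-k_j=q[lh]_p+\bigl[(l-1)pe,\ lpe\bigr),$$
and it suffices to show that this interval lies in $[qh,N)$. If $l\ge1$, the lower bound is clear, and (A) gives $q[lh]_p+lpe\le q[lh]_p+q[lb]_p=N$. If $l\le0$, the upper bound is clear. In that case $1\le1-l\le p-1$ and $[(1-l)b]_p=[lh]_p-h$, so (A) gives $q[lh]_p-(1-l)pe\ge qh$. This proves the claim. Hence $M\le M(o)\le1$ on $\Gamma$, and $0\le F\le2$ everywhere.

Next suppose $o\in\Gamma$. Then $x_{i-1}+e\ge q$, so $i-1\in I$ and $i\notin I$. By (B), every $j\in I$ satisfies $1\le i-j\le d$. Thus $h\le(i-j)h\le p-1$, and (C) gives $M(o)=0$. It follows that $F(o)\le1$ in all cases.

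If $F(o)=1$, then $|R_{x,i}|\le1$. If $F(o)=0$, then $M(o)=0$. In that case $M\le1$ everywhere and $M=0$ on $\Gamma$, so $0\le F\le1$ and again $|R_{x,i}|\le1$.

\medskip\noindent
{\it The row $i=0$.} Suppose first that $o\in J_j$ for some $j\in I$. By (C) we have $[jb]_p<h$, and therefore $[(p-1-j)b]_p=h-[jb]_p$. Applying (A) to $j$ and to $p-1-j$ gives
$$\Omega-k_j=q[jb]_p+\bigl[-jpe,\ (p-1-j)pe\bigr)\subset[0,qh).$$
So $\Omega\subset J_j$, and (B) gives $0\le F\le1$.

Suppose now that $M(o)=0$. Then $|F|\le1$, so it suffices to show that $o\notin\Omega$. If $o\in\Omega$, then $x_0+(p-1)e\ge q$, so there is $j'\le p-2$ with $x_{j'}+e\ge q$. This $j'$ is the largest element of $I$. By (C) we have $0\notin I$, so the least element $j''$ of $I$ satisfies $x_{j''}-e<q-\kappa$. Comparing the two inequalities gives $(|I|+1)e>\kappa\ge de$, that is, $|I|\ge d$.

The $d$ sets $jh+[0,h)$ with $j'-d<j\le j'$ cover every residue modulo $p$ except $(j'+1)h$, which is nonzero. So some $j\in I$ has $[-jh]_p<h$. By (C) this contradicts $M(o)=0$.\eop

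\noindent{\bf Proof of Theorem~\ref{sym}(ii).}\ Type I is Theorem~\ref{kap}.

For type II take $u\equiv w^{-1}\pmod N$. Then $\epsilon=1$, $d=w$, $h=(p-1)/w$ and $e=\kappa/w$. For type IV take $u=-\epsilon(q+y)$. Then $h=1$, $d=p-1$ and $e=y/p$. In both cases Proposition~\ref{flat} applies, and flatness follows from Lemma~\ref{global} and (\ref{coef}).

For type III write $yr=\sigma+y'q$ with $\sigma=\pm1$, $y'>0$ and $p\mid y'$. Since $y\equiv-q\pmod p$, we have $r\equiv\pm1\pmod p$ and
$$(r+y')q=(q+y)r-\sigma\equiv-\sigma\pmod{pr}.$$
Also $(p-1)y'q\le(q-1)r+p-1<qr$, so $y'<r/(p-1)$. Thus $(p,r,q)$ has type IV, and $Q_{p,q,r}=Q_{p,r,q}$ is flat.\eop

\subsection{Proof of the main theorem and consequences}\label{cons}
\noindent{\bf Proof of Theorem~\ref{main}.}\ The listed types are flat by Theorems~\ref{kap} and \ref{sym}(ii). Conversely, let $Q_{p,q,r}$ be flat and not of type I. If $q\equiv\pm1\pmod p$, then Theorem~\ref{sym}(i) applies, because $1<q<pr-1$.

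Otherwise $r\equiv\pm1\pmod p$, and we apply Theorem~\ref{sym}(i) to $(p,r,q)$. This triple is not of type I or II, because $p<q<pr-p$. Types III and IV for $(p,r,q)$ force $q\equiv\pm1\pmod p$, a contradiction.\eop

\begin{cor}\label{c1}
Conjecture~\ref{br}(b) is true. Conjecture~\ref{br}(a) is true whenever $q\equiv\pm1$ or $r\equiv\pm1\pmod p$.
\end{cor}
\pf (b) We have $s=w$ or $s=N-w>q$. In both cases $s>p$ and $q\not\equiv\pm1\pmod{ps}$. The four types depend only on $\pm r$ modulo $N$. So Theorem~\ref{sym} gives the same answer for $Q_{p,q,s}=\Phi_{pq}(t^s)/\Phi_{pq}(t)$ as for $Q_{p,q,r}$.

(a) Let the triple have type III or IV but not type I or II, and put $v=y$ or $v=q+y$ accordingly. Then $0<v<N/2$ and $vw\equiv\pm1\pmod N$, so $w\equiv\pm1\pmod p$. Either $y\ge p$, or $y=p-1$ and $q\equiv1\pmod p$. In both cases $q>(p-1)y$ gives $q>p(p-1)$.

If $w<p$, then $w=p-1$. In type III this gives $1<vw<q$, which is impossible. In type IV we have $vw\equiv(p-1)y-q\pmod N$, and the right side lies in $(-q,0)$. So $q=(p-1)y+1$ and the triple has type II, which was excluded. Hence $w>p$.

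Finally, suppose $w\equiv1\pmod p$ and $q=pwn\pm1$. Then $w(q-pn)\equiv\pm1\pmod N$, so $v=q-pn$. This number is less than $q$ and is not congruent to $-q$ modulo $p$, so it fits neither type.\eop

The next corollary answers the problem left open in \cite[\S8.5]{El}.

\begin{cor}
Let $p<q$ be odd primes with $q\equiv-1\pmod p$. There is a prime $r>q$ with $r\not\equiv\pm1\pmod{pq}$ and $\Phi_{pqr}$ flat if and only if $q>p(p-1)$.
\end{cor}
\pf Type II cannot occur, so necessity follows from Corollary~\ref{c1}. For sufficiency take type IV with $y=p$ and use Dirichlet's theorem.\eop

\begin{cor}
Fix an odd prime $p$, and let $q\to\infty$ through primes $q\equiv\pm1\pmod p$. The proportion of invertible classes $r$ modulo $pq$ for which $\Phi_{pqr}$ (with $r>q$ prime) is flat tends to
$$\frac{4}{p(p-1)^2}.$$
\end{cor}
\pf Each of types III and IV has $q/(p(p-1))+O(1)$ values of $y$. The numbers $y$ and $q+y$ are distinct, prime to $pq$ and less than $pq/2$, so each gives two classes and these classes are all different. Types I and II give $O(p)$ classes. There are $(p-1)(q-1)$ classes in all.\eop

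For $p=3$ the hypothesis of Theorem~\ref{main} always holds, and we recover a complete classification as in \cite{Be}. For larger $p$, Conjecture~\ref{br} is now equivalent to the statement that Table~\ref{list} contains all flat triples of primes. The case left open is the one in which neither $q$ nor $r$ is congruent to $\pm1$ modulo $p$.

\end{document}
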